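\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathcal{U}_{N,T}}

\begin{document}

\title[The Koebe Radius with Fold Symmetry]{The Koebe Radius of Real Univalent Polynomials with Fold Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Koebe covering problem for polynomials
$$F(z)=z+a_2z^{T+1}+\cdots+a_Nz^{(N-1)T+1}$$
that have real coefficients and are univalent in the unit disc. Dmitrishin, Gray, Stokolos, and Tarasenko conjectured which of them covers the smallest disc about the origin. The conjecture was known for $T=1$ and for $N\le3$. We prove it in all remaining cases, express the Koebe radius as a product of sines, and show that the extremal polynomial is unique up to rotation. The proof rests on a factorization of conjugate trigonometric sums that extends an inequality of Fej\'er to the frequencies $k+1/T$.
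\end{abstract}

\maketitle

\section{Introduction}

Covering theorems are among the oldest results of geometric function theory. If $F(z)=z+\cdots$ is univalent in the unit disc $\D$, then $F(\D)$ contains the disc of radius $1/4$ about the origin. If $F$ also has $T$-fold rotational symmetry, the sharp radius is $4^{-1/T}$. The extremal functions are unbounded, and Dimitrov \cite{Dim} asked what replaces Koebe's theorem for polynomials of a given degree.

For real coefficients and no symmetry, Brandt \cite{Br} found the largest real interval covered by every such polynomial of degree $N$. Its endpoints are $\pm\frac14\sec^2\frac{\pi}{N+2}$. Dmitrishin, Dyakonov, and Stokolos \cite{DDS} conjectured that the whole disc on this diameter is covered. Solyanik \cite{So} recently proved this, and showed that it fails for complex coefficients when $N\ge3$.

Our subject is the symmetric problem. Let $\U$ be the class of polynomials
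$$F(z)=\sum_{j=1}^Na_jz^{(j-1)T+1}\;,\qquad a_1=1,\quad a_j\in\mathbb{R}\;,$$
that are univalent in $\D$. The class is preserved by the rotation $\tilde F(z)=e^{-i\pi/T}F(e^{i\pi/T}z)$, which replaces $a_j$ by $(-1)^{j-1}a_j$. Let $\rho(F)$ be the radius of the largest disc about the origin contained in $F(\D)$. The \emph{Koebe radius} of $\U$ is the infimum of $\rho(F)$ over the class. Put $\psi=\frac{\pi}{NT+2}$, let $U_l$ denote the Chebyshev polynomials of the second kind, and set
$$F_{N,T}(z)=\sum_{k=0}^{N-1}\frac{U'_{(N-k)T}(\cos\psi)}{U'_{NT}(\cos\psi)}\left(\prod_{l=1}^{k}\frac{\sin((l-1)T+2)\psi}{\sin lT\psi}\right)z^{kT+1}\;.$$
The conjecture of Dmitrishin, Gray, Stokolos, and Tarasenko (see \cite{DGST,DGS}) is that $F_{N,T}$ is univalent and attains the Koebe radius of $\U$.

The case $N\le2$ is elementary. The case $N=3$ was proved by Dmitrishin, Gray, and Stokolos \cite{DGS}, the radius being $4\cos^2\frac{\pi(T+1)}{3T+2}$. The case $T=1$ is Solyanik's theorem. For $T=2$ it was shown in \cite{DGST} that $F_{N,2}$ is univalent and minimizes $|F(i)|$, which bounds the Koebe radius from above by $\frac12\sec^2\frac{\pi}{2N+2}$. For $T\ge3$ and general $N$ we know of no earlier proof even of univalence.

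Here we treat every case that remains. Let $\theta=\frac{\pi T}{NT+2}$ and
$$r_{N,T}=\begin{cases}\displaystyle\prod_{j=1}^{(N-1)/2}4\sin^2\frac{(2j-1)\theta}{2}\;,&N\text{ odd},\\[4mm]
\displaystyle\frac{2T}{NT+2}\prod_{j=1}^{N/2-1}4\sin^2j\theta\;,&N\text{ even}.\end{cases}$$

\begin{thm}\label{thm1}
Let $T\ge2$ and $N\ge4$. For every $F\in\U$, the image $F(\D)$ contains the disc $\{u:|u|<r_{N,T}\}$.
\end{thm}

The next theorem shows that this radius cannot be increased.

\begin{thm}\label{thm2}
Let $T\ge2$ and $N\ge4$. Then $F_{N,T}$ is univalent in $\D$. A polynomial $F\in\U$ satisfies $\rho(F)=r_{N,T}$ if and only if $F=F_{N,T}$ or $F=\tilde F_{N,T}$.
\end{thm}

For $T=1$ and for $N\le3$ the number $r_{N,T}$ agrees with the known radius. Thus the conjecture holds, and the Koebe radius is $r_{N,T}$, for all $N$ and $T$. We will also see that for fixed $T$
\begin{equation}\label{asym}
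r_{N,T}=4^{-1/T}\left(1+\frac{\pi^2(T+1)(T+2)}{6T^3N^2}+o(N^{-2})\right).
\end{equation}

Our approach comes from the work of Dmitrishin, Hagelstein, Khamitova, Korenovskyi, and Stokolos \cite{DHKKS} on delayed feedback control. They read an omitted value of a polynomial from a pair of conjugate trigonometric polynomials, extract factors $\cos t-\cos t_j$, and observe that the value responds monotonically when the $t_j$ move. The optimal sine polynomial then has no sign change, and Fej\'er's bound \cite{Fe} on the first coefficient of a nonnegative cosine polynomial finishes the problem.

In our setting the frequencies are $k+1/T$. For $T=2$ the inequality $F(1)\ge r_{N,2}$ is equivalent to Fej\'er's bound, but for $T\ge3$ the sine sum is no longer a fixed function times a polynomial in $\cos t$. We therefore factor a modulated combination of the two conjugate sums. Nonnegativity of the sine sum pushes each zero of this combination past a point of an equally spaced grid, and monotonicity in the zeros gives the sharp bound. This controls the boundary curve near an axis of symmetry. A harmonic measure argument then shows that any boundary point competing for the minimum lies in that part of the curve.

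\section{Preliminaries}

Fix $T\ge2$ and $N\ge4$, and write $r=r_{N,T}$. We use the notation
$$\lambda=\frac1T,\quad M=N+2\lambda,\quad m=\frac M2,\quad\theta=\frac\pi M,\quad\theta_1=\frac{\pi}{M+1},$$
$$\nu=1+2\lambda,\qquad\kappa=\tfrac23(1+\lambda)(1+2\lambda),\qquad\beta=\kappa\lambda=\tfrac16\nu(\nu^2-1)\;.$$
Note that $\theta<\pi/4$, $\kappa\le2$, $\beta\le2\lambda\le1$, and $\pi-\theta\le N\theta<\pi$. Let $n=\lfloor(N-1)/2\rfloor$. For $1\le j\le n$ define
$$\begin{array}{llll}
t_j=2j\theta,&\phi(t)=mt,&s_0=\theta&\text{if $N$ is even},\\
t_j=(2j-1)\theta,\quad&\phi(t)=mt+\pi/2,\quad&s_0=\theta_1\quad&\text{if $N$ is odd}.
\end{array}$$
In both cases $\sin\phi(t_j)=0$ and $t_n=(N-2)\theta$.

Given $F\in\U$, write $F(z)=zq(z^T)$ and $P(w)=wq(w)^T$. Since $P(z^T)=F(z)^T$, the polynomial $P$ is univalent in $\D$. The boundary of $F(\D)$ is $F(\partial\D)$, so $q$ has no zeros in $\overline{\D}$ and
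$$\rho(F)=\min_{\partial\D}|q|=\min_{\partial\D}|P|^{1/T}\;.$$
We associate to $F$ the conjugate sums
$$C(t)=\sum_{k=0}^{N-1}a_{k+1}\cos(k+\lambda)t\;,\qquad S(t)=\sum_{k=0}^{N-1}a_{k+1}\sin(k+\lambda)t\;.$$
Then $C(t)+iS(t)=|q(e^{it})|e^{i\alpha(t)}$, where $\alpha(t)=\lambda t+\arg q(e^{it})$ and $\arg q$ is the continuous branch on $\overline{\D}$ that vanishes on $[-1,1]$. Being univalent with real coefficients, $P$ maps the upper half-disc into the upper half-plane. As $T\alpha(t)=\arg P(e^{it})$, we obtain
\begin{equation}\label{pos}
0\le\alpha(t)\le\lambda\pi\quad\text{and}\quad S(t)\ge0\qquad(0\le t\le\pi).
\end{equation}

We shall prove the following three statements.

\begin{thm}\label{thm3}
For every $F\in\U$ we have $C(0)\ge r$, and $C(s)>r$ for $0<s\le s_0$. At most one $F\in\U$ satisfies $C(0)=r$.
\end{thm}

\begin{thm}\label{thm4}
Let $F\in\U$ and $\rho(F)\le r$. After replacing $F$ by $\tilde F$ if necessary, we have $\rho(F)=|C(s)+iS(s)|$ for some $s\in[0,s_0)$.
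\end{thm}

\begin{thm}\label{thm5}
The polynomial $\tilde F_{N,T}$ is univalent in $\D$, and $\tilde F_{N,T}(1)=r$.
\end{thm}

These imply Theorems \ref{thm1} and \ref{thm2}. Indeed, suppose that $\rho(F)\le r$. By Theorem \ref{thm4}, after a possible rotation, $C(s)\le\rho(F)\le r$ for some $s\in[0,s_0)$. Theorem \ref{thm3} forces $s=0$ and $C(0)=\rho(F)=r$. At most one polynomial has $C(0)=r$, and by Theorem \ref{thm5} it is $\tilde F_{N,T}$. That theorem also gives $\rho(F_{N,T})=\rho(\tilde F_{N,T})\le r$.

\section{Factorization and the Location of Zeros}

The next lemma plays the part of the factorization lemma of \cite{DHKKS}. It uses the classical device of adding a polynomial to its reciprocal.

\begin{lem}\label{l1}
Let $Q$ be a real polynomial of degree less than $L$, with $Q(0)=1$ and no zeros in $\overline{\D}$. Put $\Theta(t)=Lt/2-\arg Q(e^{it})$. For $1\le j\le\lfloor(L-1)/2\rfloor$ choose $\xi_j\in(0,\pi)$ with $\Theta(\xi_j)=j\pi$ if $L$ is even, and $\Theta(\xi_j)=(j-\frac12)\pi$ if $L$ is odd. Then
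\begin{equation}\label{alg}
Q(w)-(-w)^LQ(1/w)=Q_0(w)\prod_j(1-2w\cos\xi_j+w^2)\;,
\end{equation}
where $Q_0(w)=1-w^2$ for even $L$ and $Q_0(w)=1+w$ for odd $L$. Consequently,
\begin{align}
|Q(e^{it})|\sin\Theta(t)&=\sin t\,\prod_j2(\cos t-\cos\xi_j)&&(L\text{ even}),\label{even}\\
|Q(e^{it})|\cos\Theta(t)&=\cos\frac t2\,\prod_j2(\cos t-\cos\xi_j)&&(L\text{ odd}).\label{odd}
\end{align}
\end{lem}

\begin{proof}
The points $\xi_j$ exist because $\Theta(0)=0$ and $\Theta(\pi)=L\pi/2$, and they are distinct. The left side of \eqref{alg} is a real polynomial of degree $L$ with constant term $1$. At $w=e^{it}$ it equals
$$e^{iLt/2}|Q(e^{it})|\left(e^{-i\Theta(t)}-(-1)^Le^{i\Theta(t)}\right).$$
It therefore vanishes at each $e^{\pm i\xi_j}$, at $-1$, and for even $L$ at $1$. These are $L$ distinct zeros, which proves \eqref{alg}. Setting $w=e^{it}$ gives \eqref{even} and \eqref{odd}.
\end{proof}

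We need two elementary inequalities.

\begin{lem}\label{l2}
We have
$$\frac{\sinh\nu y}{\sinh y}\le\nu+2\beta(\cosh y-1)\;,\qquad\frac{\sin\nu y}{\sin y}\le\nu-2\beta(1-\cos y)\;,$$
the first for $y>0$ and the second for $0<y\le\pi/2$.
\end{lem}

\begin{proof}
Let $g(y)=(\nu-2\beta)\sinh y+\beta\sinh2y-\sinh\nu y$. Then $g(0)=g'(0)=0$, and since $1<\nu\le2$,
$$g''-g=\nu(\nu^2-1)\left(\frac{\sinh2y}{2}-\frac{\sinh\nu y}{\nu}\right)\ge0\;.$$
Hence $g(y)=\int_0^y\sinh(y-u)\,(g''-g)(u)\,du\ge0$. If $\sinh$ is replaced by $\sin$ in the definition of $g$, then $g''+g=\nu(\nu^2-1)\left(\frac{\sin\nu y}{\nu}-\frac{\sin2y}{2}\right)\ge0$ on $[0,\pi/2]$. The same argument applies with the kernel $\sin(y-u)$.
\end{proof}

A first use of the factorization is a bound on the second coefficient.

\begin{lem}\label{l3}
If $F\in\U$, then $-Ta_2\le2-4\kappa\sin^2\frac{\theta_1}{2}$.
\end{lem}

\begin{proof}
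Apply Lemma \ref{l1} with $Q=q$ and $L=N+1$. By \eqref{pos} we have $\Theta(t)=\frac{M+1}{2}t-\alpha(t)\le\frac{M+1}{2}t$. Thus $\xi_j\ge2j\theta_1$ for even $L$, and $\xi_j\ge(2j-1)\theta_1$ for odd $L$. The coefficient of $w$ in \eqref{alg} shows that $-a_2$ equals $\sum2\cos\xi_j$ in the first case and $\sum2\cos\xi_j-1$ in the second. Summing the cosines at the grid points, we find in both cases that
$$-a_2\le\frac{\sin N\theta_1}{\sin\theta_1}-1=\frac{\sin\nu\theta_1}{\sin\theta_1}-1\le2\lambda-2\beta(1-\cos\theta_1)\;.$$
Here we used $(N+\nu)\theta_1=\pi$ and Lemma \ref{l2}.
\end{proof}

\section{Products with Equally Spaced Zeros}

Let $K$ be the product in Lemma \ref{l1} with $L=N$ and all zeros on the grid:
$$K(t)=\prod_{j=1}^n2(\cos t-\cos t_j)\times\begin{cases}\sin t\;,&N\text{ even},\\ \cos\frac t2\;,&N\text{ odd}.\end{cases}$$
Its envelope $E(t)=K(t)/\sin\phi(t)$ is even, holomorphic, and free of zeros in the strip $|\operatorname{Re}t|<N\theta$, and $E(0)=r$. To describe it, set
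$$\tau(t)=\tan\frac t2\;,\qquad\eta(t)=\frac{1-\cos\theta}{\cos t+\cos\theta}\;,$$
$$W(u)=\frac{\sinh\nu\theta u}{\sinh\theta u}-\nu\;,\qquad\mu(t)=\int_0^\infty\frac{\sinh tu}{\sinh\pi u}\,W(u)\,du\;.$$
The function $W$ is positive and increasing, and the integral converges in the same strip.

\begin{lem}\label{l4}
On $(0,N\theta)$ we have $E'/E=\lambda\tau+\mu$, and the functions $\mu$ and $\mu/\tau$ are positive and increasing. On $(0,\pi-\theta)$,
\begin{equation}\label{mub}
\mu\le\beta\eta\tau\;,\qquad\mu'\le\beta\eta\tau\left(\frac1{\sin t}+(1+\eta)\tau\right).
\end{equation}
Moreover,
\begin{equation}\label{rb}
r^{-T}\ge4\cos^{2\kappa}\frac\theta2\;.
\end{equation}
\end{lem}

\begin{proof}
Apart from $t_1,\ldots,t_n$, the positive zeros of $\sin\phi$ are $(N+2l)\theta$ with $l\ge0$. Those of $K$ are $(2l-1)\pi$ and $2\pi l+(N-2k)\theta$ with $l\ge1$ and $1\le k\le N-1$. By Euler's product for the sine, $E'/E$ is the sum of
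$$\frac{2t}{a^2-t^2}=2\int_0^\infty e^{-au}\sinh tu\,du$$
over the points $a$ of the first family, minus the same sum over the second. Summing the geometric series, the factor that multiplies $\sinh tu$ under the integral is
$$\frac{e^{-(N-1)\theta u}}{\sinh\theta u}-\frac1{\sinh\pi u}\left(1+e^{-\pi u}\frac{\sinh(N-1)\theta u}{\sinh\theta u}\right)=\frac{W(u)+2\lambda}{\sinh\pi u}\;,$$
because $\pi-(N-1)\theta=\nu\theta$. The standard integral
\begin{equation}\label{tan}
\int_0^\infty\frac{\sinh tu}{\sinh\pi u}\,du=\frac12\tan\frac t2\qquad(|\operatorname{Re}t|<\pi)
\end{equation}
now gives $E'/E=\lambda\tau+\mu$ throughout the strip.

Clearly $\mu$ is positive and increasing. The quotient $2\mu/\tau$ is the mean of $W$ with respect to the weight $\sinh tu/\sinh\pi u$. For $t'>t$ the ratio $\sinh t'u/\sinh tu$ increases with $u$, as does $W$. By Chebyshev's integral inequality this mean increases with $t$.

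Lemma \ref{l2} gives $W(u)\le2\beta(\cosh\theta u-1)$, and by \eqref{tan}
$$\int_0^\infty\frac{\sinh tu}{\sinh\pi u}\,2(\cosh\theta u-1)\,du=\frac{\sin t}{\cos t+\cos\theta}-\tau=\eta\tau\;.$$
The $t$-derivative of the kernel is also positive. So $\mu\le\beta\eta\tau$ and $\mu'\le\beta(\eta\tau)'$, which is \eqref{mub}.

Integrating $E'/E$, we get
$$\log E(t)=-2\lambda\log\left(2\cos\frac t2\right)+\int_0^\infty\frac{W(u)\cosh tu}{u\sinh\pi u}\,du$$
up to an additive constant. Put $t=iy$ and let $y\to+\infty$. Then $E(iy)\sim e^{-\lambda y}$, and the integral tends to $0$ by the Riemann--Lebesgue lemma. The constant is therefore zero. At $t=0$ we obtain
\begin{equation}\label{logr}
\log(4^\lambda r)=\int_0^\infty\frac{W(u)\,du}{u\sinh\pi u}\le\beta\int_0^\theta\tan\frac y2\,dy=-2\beta\log\cos\frac\theta2\;,
\end{equation}
and \eqref{rb} follows.
\end{proof}

As $N\to\infty$ we have $W(u)/\theta^2\to\beta u^2$. By dominated convergence the first integral in \eqref{logr} is asymptotic to $\beta\theta^2/4$, which proves \eqref{asym}. Since $E'/E>\lambda t/2$, we also have
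\begin{equation}\label{gain}
E(s)>r\left(1+\frac{\lambda s^2}{4}\right)\qquad(0<s<N\theta).
\end{equation}

\section{Separation from Zero near the Axis}

This section contains the proof of Theorem \ref{thm3}. When $N$ is even, the factorization of $q$ suffices. When $N$ is odd and $s>0$, the term involving $S(s)$ has the wrong sign. We remove that term by first multiplying $q$ by a linear factor adapted to $s$.

\begin{lem}\label{l5}
Let $N$ be odd, $F\in\U$, and $0<s\le\theta_1$. With $p=\cot\frac s2\,\cot ms$,
$$C(s)\ge E(s)\left(1+\frac{\beta\eta(s)}{mp+\lambda}\right)^{-1}.$$
\end{lem}

\begin{proof}
Since $ms+s/2\le\pi/2$, we have $p\ge1$. Put $\zeta=\frac{p-1}{p+1}$, and apply Lemma \ref{l1} to $Q(w)=(1-\zeta w)q(w)$ with the even number $L=N+1$. From
$$e^{-it/2}(1-\zeta e^{it})=\frac2{p+1}\left(\cos\frac t2-ip\sin\frac t2\right)$$
we see that $\Theta(t)=mt+\chi(t)-\alpha(t)$, where $\chi=\arctan(p\tau)$. By \eqref{pos},
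\begin{equation}\label{xi}
m\xi_j+\chi(\xi_j)\ge j\pi\qquad(1\le j\le n).
\end{equation}
The choice of $p$ makes $\chi(s)=\pi/2-ms$. Thus $\sin\Theta(s)=\cos\alpha(s)$ and $|1-\zeta e^{is}|=\frac{2\cos(s/2)}{(p+1)\sin ms}$, so \eqref{even} becomes
\begin{equation}\label{Cs}
C(s)=(p+1)\sin\frac s2\,\sin ms\,\prod_{j=1}^n2(\cos s-\cos\xi_j)\;.
\end{equation}

We compare the $\cos\xi_j$ with the zeros of the rational function
$$R(x)=\frac{mp+\frac12+\lambda-\beta}{1+x}+\frac{\beta}{x+\cos\theta}+\sum_{j=1}^n\frac1{x-\cos t_j}\;.$$
Its residues are positive and add up to $m(p+1)$. Hence it has exactly one zero between any two consecutive poles. These zeros are a point $x_0\in(-1,-\cos\theta)$ and points $\cos\sigma_j$ with $t_j<\sigma_j<\min(t_j+2\theta,\pi-\theta)$, and
\begin{equation}\label{R}
R(x)=m(p+1)\frac{x-x_0}{(1+x)(x+\cos\theta)}\prod_{j=1}^n\frac{x-\cos\sigma_j}{x-\cos t_j}\;.
\end{equation}
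Since $K=E\cos mt$, Lemma \ref{l4} gives, for $0<t<\pi-\theta$ and $t\ne t_j$,
\begin{equation}\label{Rlow}
\begin{aligned}
\sin t\;R(\cos t)&=(mp+\lambda+\beta\eta)\tau-K'/K\\
&=m(p\tau+\tan mt)+\beta\eta\tau-\mu\;\ge\;m(p\tau+\tan mt)\;.
\end{aligned}
\end{equation}
At $t=\sigma_j$ this says that $\tan m\sigma_j\le-\tan\chi(\sigma_j)$. As $|m\sigma_j-j\pi|<\pi/2$, it follows that $m\sigma_j+\chi(\sigma_j)\le j\pi$. The function $mt+\chi(t)$ is increasing, so \eqref{xi} yields $s<\sigma_j\le\xi_j$.

Replacing $\xi_j$ by $\sigma_j$ can therefore only decrease \eqref{Cs}. We evaluate the resulting product by \eqref{R}, and use the bound $R(\cos s)\ge m/(\sin s\,\sin ms\,\cos ms)$ supplied by \eqref{Rlow}. This gives
$$C(s)\ge E(s)\,\frac{\cos s+\cos\theta}{\cos s-x_0}\;.$$

To locate $x_0$, write $x_0=-\cos\theta-g$ with $g>0$. Multiplying the equation $R(x_0)=0$ by $1+x_0$, we find
$$\frac{\beta(1-\cos\theta)}{g}=mp+\frac12+\lambda-\sum_{j=1}^n\frac{1+x_0}{\cos t_j-x_0}\;.$$
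The last sum increases if $x_0$ is replaced by $-\cos\theta$. Since $\cos t_j+\cos\theta=2\cos j\theta\,\cos(j-1)\theta$, it then telescopes:
$$\sum_{j=1}^n\frac{1-\cos\theta}{\cos t_j+\cos\theta}=\frac12\tan\frac\theta2\,\tan n\theta<\frac12\;,$$
because $n\theta+\theta/2<\pi/2$. Hence $g\le\beta(1-\cos\theta)/(mp+\lambda)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply Lemma \ref{l1} with $Q=q$ and $L=N$. Then $\Theta(t)=mt-\alpha(t)$, so
\begin{equation}\label{shift}
\xi_j=t_j+\alpha(\xi_j)/m\ge t_j\;.
\end{equation}
The left side of \eqref{even} or \eqref{odd}, according to the parity of $N$, is $C\sin\phi-S\cos\phi$.

\medskip\noindent\emph{Case 1: $N$ even.}
Let $0<s\le\theta$. Then $S(s)\cos ms\ge0$ and $s<t_1$, so
$$C(s)\sin ms\ge\sin s\,\prod_{j=1}^n2(\cos s-\cos\xi_j)\ge K(s)\;.$$
Thus $C(s)\ge E(s)>r$. Dividing by $s$ and letting $s\to0$ gives
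$$C(0)\ge\frac1m\prod_{j=1}^n2(1-\cos\xi_j)\ge r\;.$$

\noindent\emph{Case 2: $N$ odd.}
By \eqref{odd}, $C(0)=\prod2(1-\cos\xi_j)\ge r$. For $0<s\le\theta_1$, Lemma \ref{l5} and \eqref{gain} reduce the claim to
\begin{equation}\label{need}
4\kappa\eta(s)\le s^2(mp+\lambda)\;.
\end{equation}
Let $c(y)=y\cot y$. On $(0,\pi/2)$ this function is positive and satisfies $c'(y)\le-2y/3$. We have $ms^2p=2c(s/2)c(ms)$ and $c(s/2)\ge1/2$. So the right side of \eqref{need} has derivative at most $-\frac23m^2s+2\lambda s<0$. Its minimum occurs at $s=\theta_1$, where $p=1$, and is
$$\tfrac12(N+4\lambda)\theta_1^2\ge(2.5+2\lambda)\theta_1^2\;.$$
On the other hand, $M>5$ gives $\theta<\pi/5$ and $\theta<1.2\,\theta_1$. Hence $2\eta(s)\le\sec\theta-1\le0.6\,\theta^2$. As $\kappa\le\frac23(1+4\lambda)$, the left side of \eqref{need} is at most $1.152(1+4\lambda)\theta_1^2$. This is less than $(2.5+2\lambda)\theta_1^2$ for $\lambda\le1/2$, which proves \eqref{need}.

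\medskip
Finally, suppose that $C(0)=r$. In either case $\xi_j=t_j$ for every $j$, so $C\sin\phi-S\cos\phi=K$. By \eqref{shift} we have $S(t_j)=0$, and then $S'(t_j)=0$ because $S\ge0$. Differentiation gives $mC(t_j)\cos\phi(t_j)=K'(t_j)$. This determines $q$ at the $2n$ points $e^{\pm it_j}$. We also know that $q(0)=1$ and $q(1)=r$. Since $2n+2\ge N$, there is at most one such $q$.
\end{proof}

\section{Locating the Nearest Boundary Point}

We turn to Theorem \ref{thm4}. By Lemma \ref{l3} and \eqref{rb}, a polynomial with $\rho(F)\le r$ is close to equality in Bieberbach's bound on an omitted value in terms of the second coefficient. We show that such near equality forces the nearest boundary point to come from a point close to $1$ or $-1$.

In the next two lemmas $P(w)=w-bw^2+\cdots$ is any real polynomial univalent in $\D$, and $v=e^{i\omega}/A$ is a point of $P(\partial\D)$ nearest to the origin, with $0<\omega\le\pi/2$. The disc $|u|<1/A$ lies in $P(\D)$, and the preimage $\gamma$ of the segment $(0,v)$ lies in the upper half-disc $\D^+$. As $v$ has finitely many preimages, $\gamma$ ends at a single point $e^{is}$. We have $P(e^{is})=v$ and $0<s<\pi$. Put
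$$\delta=b+2-A\;,\qquad\epsilon=A(1-\cos\omega)\;.$$

\begin{lem}\label{l6}
We have $2-2\cos s\le\delta+\frac32\epsilon$.
\end{lem}

\begin{proof}
Let $\mathbb{H}$ be the upper half-plane. The function $k(w)=w/(1-2w\cos s+w^2)$ maps $\D^+$ onto $\mathbb{H}$. It is negative on $[-1,0)$ and on the arc $\{e^{it}:s<t\le\pi\}$. Let $\Gamma=\{e^{it}/A:0\le t\le\omega\}$, and define
$$\Phi(u)=\frac1{A(1+\cos\omega)}\left(\frac{1+Au}{\sqrt{1-2Au\cos\omega+A^2u^2}}-1\right).$$
In the variable $y=\frac{1-Au}{1+Au}$, the arc $\Gamma$ is a vertical slit in the lower half-plane, and the inner fraction is $(y^2\cos^2\frac\omega2+\sin^2\frac\omega2)^{-1/2}$. It follows that $\Phi$ maps $\mathbb{H}\setminus\Gamma$ onto $\mathbb{H}$. It has positive boundary values on $(0,1/A]$ and on the side of $\Gamma\setminus\{v\}$ facing the origin. Near $0$,
$$\Phi(u)=u+(A-\tfrac32\epsilon)u^2+\cdots\;,\qquad k(P^{-1}(u))=u+(b+2\cos s)u^2+\cdots\;.$$

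The crosscut $\gamma$ divides $\D^+$ into two domains. Let $D_1$ be the one bordering $(-1,0)$. Let $\Sigma$ be the sector $\{0<|u|<1/A,\ 0<\arg u<\omega\}$. Its preimage $D_2$ lies in the other domain. The open set $P(D_1)$ therefore misses $\Sigma$, and so it misses $\Gamma$ as well. Hence
$$H(w)=\arg k(w)-\arg\Phi(P(w))$$
is a bounded harmonic function on the domain $D=D_1\cup\gamma\cup D_2$, both arguments being taken in $(0,\pi)$.

Consider a boundary point of $D$ other than the finitely many preimages of $0$ and $v$. If it is approached from $D_1$, then $\arg k\to\pi$. If it is approached from $D_2$, then $\arg\Phi(P)\to0$. In either case $\liminf H\ge0$, so $H\ge0$ on $D$ by the extended maximum principle. Taking $w=P^{-1}(iy)$ with small $y>0$ and comparing the two expansions, we obtain $b+2\cos s\ge A-\frac32\epsilon$.
\end{proof}

The logarithm used in the next proof is familiar from Goodman's covering theorem for typically real functions \cite{Go}.

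\begin{lem}\label{l7}
If $A\ge3$ and $\delta\le1/3$, then $\delta>0$ and $2-2\cos s\le\delta+2.2\,\delta^2$.
\end{lem}

\begin{proof}
Put $h=A\sin\omega$ and $d=\delta+\epsilon$. Since $P$ omits $v$ and $\bar v$ in $\D$, we may define
$$\Lambda(w)=\frac1{2i}\log\frac{1-P(w)/v}{1-P(w)/\bar v}=h\left(w+(2-d)w^2+\cdots\right).$$
The function $e^{2i\Lambda}$ is a M\"obius image of $P$, so it is univalent. It omits $0$, and Koebe's theorem gives $(1-|w|^2)|\Lambda'(w)|\le2$.

The function $\Lambda$ is itself univalent, with real coefficients. By the integral representation of typically real functions \cite[Chapter 2]{Du}, there is a probability measure $\sigma$ on $[-2,2]$ such that
$$\Lambda(w)=h\int\frac{d\sigma(c)}{x-c}\;,\qquad x=w+\frac1w\;.$$
The mean of $\sigma$ is $2-d$. For real $w$, Jensen's inequality yields
$$2\ge(1-w^2)|\Lambda'(w)|=h(x^2-4)\int\frac{d\sigma(c)}{(x-c)^2}\ge\frac{h(x^2-4)}{(x-2+d)^2}\;.$$
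Taking $x=4/(2-d)$, or the corresponding limit, we find that
$$h\le2d-\frac{d^2}{2}\;.$$

In particular $h\le2$ and $d\ge h/2$. Since $A\ge3$, we have $A\cos\omega\ge\sqrt5$, and so $\epsilon=h^2/(A+A\cos\omega)\le h^2/5$. Therefore
$$h\le2\delta+\frac25h^2-\frac18h^2=2\delta+\frac{11}{40}h^2\;.$$
As $0<h\le2$, this shows that $\delta>0$. For $0<\delta\le1/3$, the convex function $\frac{11}{40}y^2-y+2\delta$ is negative at $y=2.7\,\delta$ and at $y=2$. It is nonnegative at $y=h$, so $h<2.7\,\delta$. Thus $\frac32\epsilon\le0.3\,h^2<2.2\,\delta^2$, and Lemma \ref{l6} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $P(w)=wq(w)^T$, so that $b=-Ta_2$ and $A=\rho(F)^{-T}$. Passing to $\tilde F$ replaces $P(w)$ by $-P(-w)$. We may therefore choose a nearest boundary point $e^{i\omega}/A$ with $0\le\omega\le\pi/2$. If $\omega=0$, this point is $P(1)$ and we take $s=0$. Suppose then that $\omega>0$, and let $s$ be as above.

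Put $x=\sin^2\frac\theta2$, $x_1=\sin^2\frac{\theta_1}2$, and $\bar\kappa=\max(\kappa,1)$. For $T=2$ we have $\bar\kappa=2$ and $\theta\le\pi/5$. For $T\ge3$ we have $\bar\kappa<3/2$ and $\theta<\pi/4$. By \eqref{rb},
$$A\ge r^{-T}\ge4(1-x)^\kappa\ge\min\left(4\cos^4\frac\pi{10},\;4\cos^3\frac\pi8\right)>3\;.$$
Together with Lemma \ref{l3}, this gives
$$\delta\le4\left(1-\kappa x_1-(1-x)^\kappa\right)\le4\bar\kappa(x-x_1)\;.$$
For $\kappa\ge1$ the last step is Bernoulli's inequality. For $\kappa<1$ it follows from $(1-x)^\kappa\ge(1-x)(1+(1-\kappa)x)$ and $x(1-x)\ge x_1$. The latter holds because $\sin\theta\ge\theta-\theta^3/6\ge\theta_1$ when $M\ge4$.

Let $e_0=2-2\cos s_0$, which is $4x$ for even $N$ and $4x_1$ for odd $N$. Since $x/x_1\le(1+1/M)^2$, we obtain $\delta\le ce_0$, where
$$c=\bar\kappa\,\frac{2M+1}{(M+1)^2}\quad(N\text{ even}),\qquad c=\bar\kappa\,\frac{2M+1}{M^2}\quad(N\text{ odd}).$$
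These fractions and $e_0$ decrease with $M$, which gives the following bounds.
$$\begin{array}{l|c|c|c|c}
&M\ge&c\le&e_0\le&ce_0\le\\ \hline
N\text{ even},\ T=2&5&0.612&0.382&0.234\\
N\text{ even},\ T\ge3&4&0.540&0.586&0.317\\
N\text{ odd},\ T=2&6&0.723&0.199&0.144\\
N\text{ odd},\ T\ge3&5&0.660&0.268&0.177
\end{array}$$
In each row $ce_0<1/3$ and $c(1+2.2\,ce_0)<0.96$. By Lemma \ref{l7} we have $2-2\cos s<e_0$, that is, $s<s_0$.
\end{proof}

\section{Univalence of the Optimal Polynomial}

We now prove Theorem \ref{thm5}. We first express the conjugate sums of $\tilde F_{N,T}$ through the envelope $E$. We then show that the real part increases along one part of the boundary curve, and the argument along an overlapping part. This division of the curve, and the count of critical points in Step 2 below, follow Brandt's treatment of $T=1$ as presented in \cite[Lemma 2]{So}.

\begin{lem}\label{l8}
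Let $f(t)=C(t)+iS(t)=\tilde F_{N,T}(e^{it/T})$ and $J=(K'-\lambda\tau K)/m$. Then $f=e^{i\phi}(J-iK)$. In particular, on $[0,N\theta)$,
\begin{equation}\label{CS}
C=E\left(1+\frac\mu M\sin2\phi\right),\qquad S=\frac{E\mu}{m}\sin^2\phi\;.
\end{equation}
\end{lem}

\begin{proof}
Put $G(w)=\prod_{k=1}^{N-1}(1-we^{i(N-2k)\theta})=\sum g_kw^k$ and $\Pi(w)=(1+w)G(w)$. For $w=e^{it}$ and either parity of $N$,
$$-ie^{i\phi}K=\frac12e^{i\lambda t}\Pi(w)\;,\qquad\tau=i\,\frac{1-w}{1+w}\;.$$
Logarithmic differentiation of the first identity gives
$$e^{-i\lambda t}e^{i\phi}(J-iK)=\Pi(w)-\frac wM\left(\Pi'(w)+2\lambda G(w)\right).$$
The coefficient of $w^k$ on the right is $\left((M-k)g_k+(N-k)g_{k-1}\right)/M$, which vanishes for $k=N$. Let $B_k=\prod_{l=1}^k\frac{\sin(N-l+1)\theta}{\sin l\theta}$. By the $q$-binomial theorem,
$$g_k=(-1)^kB_k\frac{\sin(N-k)\theta}{\sin N\theta}\;,\qquad g_{k-1}=(-1)^{k-1}B_k\frac{\sin k\theta}{\sin N\theta}\;.$$
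The coefficient of $w^k$ is therefore
$$(-1)^kB_k\,\frac{(M-k)\sin(N-k)\theta-(N-k)\sin k\theta}{M\sin N\theta}\;.$$
Now $\theta=T\psi$ and $2\sin^3\psi\;U_l'(\cos\psi)=(l+2)\sin l\psi-l\sin(l+2)\psi$. So the fraction equals $U'_{(N-k)T}(\cos\psi)/U'_{NT}(\cos\psi)$. Also $\sin(N-l+1)\theta=\sin((l-1)T+2)\psi$. We have thus recovered the coefficients of $\tilde F_{N,T}$.

Finally, $K=E\sin\phi$ and Lemma \ref{l4} give $J=E(\cos\phi+\frac\mu m\sin\phi)$, from which \eqref{CS} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
By \eqref{CS}, $\tilde F_{N,T}(1)=E(0)=r$. Put $t^*=t_n+\theta$. Since $t_n<\pi-2\theta$, on $(0,t_n]$ we have
\begin{equation}\label{et}
\eta\le\frac1{1+2\cos\theta}<0.415\;,\qquad\tau<\cot\theta<\frac M\pi\;.
\end{equation}

\medskip\noindent\emph{Step 1: $C'>0$ on $(0,t^*]$.}
Differentiating \eqref{CS},
$$\frac{C'}{E}=\lambda\tau+\mu(1+\cos2\phi)+\frac{\mu'+(\lambda\tau+\mu)\mu}{M}\sin2\phi\;.$$
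This is positive on $[t_n,t^*]$, where $\sin2\phi\ge0$. On $(0,t_n]$ we use \eqref{mub}, \eqref{et}, and $\beta\le2\lambda\le1$ to get
$$\mu'+(\lambda\tau+\mu)\mu\le2\lambda\eta\tau\left(\frac1{\sin t}+\left(\frac32+2\eta\right)\tau\right)\le2\lambda\eta\tau\left(\frac1{\sin t}+0.75M\right).$$
It is thus enough to check that
$$2\eta\left(\frac{|\sin Mt|}{M\sin t}+0.75\right)<1\;.$$
For $\theta\le t\le t_n$ we have $M\sin t\ge M\sin\theta>2\sqrt2$, so the left side is less than $0.83\,(0.36+0.75)<1$. For $t<\theta$ we have $2\eta\le\sec\theta-1<0.42$, and the fraction is at most $t/\sin t<1.12$. The left side is then less than $0.42\cdot1.87<1$.

\medskip\noindent\emph{Step 2: the argument of $f$ increases from $0$ to $\lambda\pi$ on $[t_n,\pi]$.}
The zeros of $K$ are simple. At those in $[0,\pi)$ we have $J=K'/m$, and at $\pi$ we have $J=\nu K'/m$. So $f$ does not vanish on $[0,\pi]$. Let $\alpha$ be its continuous argument with $\alpha(0)=0$. By Step 1 and \eqref{CS}, we have $0\le\alpha<\pi/2$ on $[0,t^*]$, with $\alpha=0$ exactly at $0,t_1,\ldots,t_n$.

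The function $|f|^2\alpha'=CS'-SC'$ is a nonzero polynomial in $\cos t$ of degree at most $N-1$. It vanishes at each $t_j$, and by Rolle's theorem inside each of the $n$ intervals between consecutive zeros of $\alpha$. For even $N$ it also vanishes at $t=0$. This accounts for $N-1$ distinct roots. Hence $\alpha'$ has no zero on $(t_n,\pi]$, and it is positive there.

Now $K=|f|\sin(\phi-\alpha)$ and $J=|f|\cos(\phi-\alpha)$. The points $t_n$ and $\pi$ are consecutive zeros of $K$, and at each of them $(\phi-\alpha)'=JK'/|f|^2>0$. So $\phi-\alpha$ increases by exactly $\pi$ between them, and $\alpha(\pi)=m(\pi-t_n)-\pi=\lambda\pi$.

\medskip\noindent\emph{Step 3: $\alpha(t)<\alpha(t^*)$ for $0\le t\le t_n$.}
On this interval $\mu/M\le\eta\tau/M<1/3$, so \eqref{CS} gives $\tan\alpha(t)<\frac32\mu(t_n)/m$. On the other hand $\tan\alpha(t^*)=\mu(t^*)/m$. Since $\mu/\tau$ is increasing,
$$\frac{\mu(t^*)}{\mu(t_n)}\ge\frac{\tau(t^*)}{\tau(t_n)}=\frac{\tan(1+\lambda)\theta}{\tan(\frac12+\lambda)\theta}\ge\frac{1+\lambda}{\frac12+\lambda}\ge\frac32\;.$$

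\noindent\emph{Step 4: univalence.}
The first three steps show that $f([0,\pi])$ is a simple arc in the closed sector $V=\{0\le\arg u\le\pi/T\}$. It meets $[0,r]$ only at its initial point, and the ray $\arg u=\pi/T$ only at its terminal point. Together with the segments from $0$ to its endpoints, it forms a Jordan curve in $V$.

The polynomial $\tilde F_{N,T}$ maps each line $e^{ik\pi/T}\mathbb{R}$ into itself. Let $u$ lie neither on these lines nor on $\tilde F_{N,T}(\partial\D)$. By the argument principle, the number of preimages of $u$ in $\D\cap V$ is the winding number of the Jordan curve about $u$. This number is at most $1$, and it is $0$ when $u\notin V$. By symmetry the same holds in each of the $2T$ sectors, so $u$ has at most one preimage in $\D$. Such points $u$ are dense, and $\tilde F_{N,T}$ is an open map. It is therefore injective on $\D$.
\end{proof}

\section{Future Directions}

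Two questions are left open by our arguments. The first is whether Theorem \ref{thm1} survives when univalence is weakened to the requirement that $wq(w)^T$ be typically real, as it does for $T=1$ \cite{So}. The proof of Theorem \ref{thm3} uses only \eqref{pos} and the absence of zeros of $q$, but Lemmas \ref{l6} and \ref{l7} depend on injectivity.

The second concerns complex coefficients, where nothing takes the place of the sign condition \eqref{pos}. The Koebe radius in that setting lies between $4^{-1/T}$ and $r_{N,T}$. Solyanik's results for $T=1$ suggest that it is strictly smaller than $r_{N,T}$ and has no simple closed form. It would be of interest to know whether the coefficient of $N^{-2}$ in \eqref{asym} changes as well.

\end{document}
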